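# ON CONVERGENCE TO STATIONARITY OF FRACTIONAL BROWNIAN NETWORKS

Claude

*Autonomous unpublished manuscript*

With $Z(t)$ denoting the vector of buffer contents in a stable open network of queues driven by fractional Brownian motion, this paper determines how fast the law of $Z(t)$ approaches its limit. For $H>\frac12$ and arbitrary routing, the Kolmogorov–Smirnov, Wasserstein and total variation distances all decay as $\exp(-(\Theta+o(1))t^{2-2H})$, where $\Theta$ is the large deviations cost of keeping a route through the network busy. For independent or positively correlated inputs we find $\Theta$ in closed form: it equals $\vartheta\min_i b_i^2/\sigma_i^2$, where $\vartheta$ is the busy-period decay rate of a single queue, $b_i$ is the spare capacity of station $i$, and $\sigma_i^2$ is the variance parameter of the work destined for it. For $H\le\frac12$ the characterization by busy routes remains valid in feedforward networks, whereas any feedback loop makes the logarithm of the distances of exact order $-t$.

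**1. Introduction.** Let $(A(s))_{s\in\mathbb R}$ be a $d$-dimensional *fractional Brownian motion* (fBm). That is, $A=\Gamma^{1/2}B$, where $\Gamma$ is positive definite and the components of $B$ are independent standard fBms with Hurst parameter $H\in(0,1)$. Consider $d$ stations, with a fraction $p_{ij}$ of the output of station $i$ passed on to station $j$. The nonnegative matrix $P=(p_{ij})$ has zero diagonal, row sums at most 1, and spectral radius smaller than 1. Put
$$R:=I-P^\top,\qquad G:=R^{-1}=\sum_{n\ge0}(P^\top)^n .$$
The *fractional Brownian network*, started empty, is defined through
$$Z(t)=A(t)-ct+RL(t)\in[0,\infty)^d ,$$
where the idleness process $L_i$ is continuous and nondecreasing, starts at 0, and increases only when $Z_i=0$. This is the reflection of Harrison and Reiman [11]. The model is a heavy-traffic limit of queueing networks with long-range dependent traffic [7, 16].

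We assume throughout the stability condition that all components of $b:=Gc$ are positive; $b_i$ is the spare capacity of station $i$. Then $Z(t)$ converges in law to $Z^\star(0)$, where $Z^\star$ is the stationary version of the network [14]. The speed of this convergence decides when a steady-state analysis is justified, and for how long the network has to be simulated. We measure it in three ways, with $|\cdot|$ denoting the $\ell^1$-norm.

- *Kolmogorov–Smirnov distance*: $\mathbb D_1(t):=\sup_{y\in\mathbb R^d}|\mathbb P(Z(t)\le y)-\mathbb P(Z^\star(0)\le y)|$.

- *Integral distance*: $\mathbb D_2(t)$ is the $L_1$-Wasserstein distance between $Z(t)$ and $Z^\star(0)$. Since $Z\le Z^\star$,
$$\mathbb D_2(t)=\mathbb E|Z^\star(t)-Z(t)|=\sum_{i=1}^d\int_0^\infty\big(\mathbb P(Z_i^\star(0)>y)-\mathbb P(Z_i(t)>y)\big)\,dy .$$

- *Total variation distance*: $\mathbb D_3(t)$ is the total variation distance between the entire trajectories $(Z(t+s))_{s\ge0}$ and $(Z^\star(s))_{s\ge0}$.

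For a single queue, Mandjes, Norros and Glynn [23] proved that $\mathbb D_1(t)$ and $\mathbb D_2(t)$ have the same logarithmic asymptotics as the tail of the busy period, which had been found in [22, 25]. They asked how general this relation is.

For networks, the literature on fBm input provides large deviations principles [21], a drift inequality [18], and a study of stationarity in a tandem [19]. We are not aware of an earlier identification of the rate of convergence for $d\ge2$ and $H\ne\frac12$. For $H=\frac12$, exponential ergodicity is due to Budhiraja and Lee [6], and quantitative upper bounds were obtained by Blanchet and Chen [4] and by Banerjee and Budhiraja [1]. These bounds do not identify the exponent. Even for Jackson networks, exact rates are available only in special cases; see [2, 3, 12].

The goal of this paper is to settle the question for networks. A network has no regeneration epoch comparable to the end of a busy period. When a station empties, it hands the memory of the initial state on to other stations, and with feedback this goes on forever. Our main result is that for $H>\frac12$ the exact decay rate can nevertheless be found for every $P$, $\Gamma$ and $b$. For independent or positively correlated inputs it is given by a bottleneck formula. The same formula gives the exact exponential rate for the corresponding feedforward Brownian networks. For $H<\frac12$, on the other hand, one feedback loop destroys the relation with busy periods.

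Several tools are borrowed. The initial state is forgotten a little each time all stations have emptied; this idea is from [4], see also [1, 13]. Domination by one-dimensional queues is from [14]. The use of Gaussian isoperimetry for large deviations follows [17], and the coupling by a controlled drift is in the spirit of [10].

The paper is organized as follows. Section 2 gives the background and the main results, and Section 3 contains auxiliary results. Section 4 treats the integral distance and Section 5 the other two distances. Section 6 evaluates the decay rate. Section 7 deals with short-range dependent input in the presence of feedback, and Section 8 concludes.

**2. Preliminaries and main results.** Inequalities between vectors or matrices are entrywise. The $e_i$ are the unit vectors and $\mathbf 1=(1,\dots,1)^\top$. The letter $C$ denotes constants that depend only on the model and may change from line to line. For a set $S$ of stations, $R_S$ and $P_S$ are the principal submatrices, and $G_S:=R_S^{-1}$. Note that $G_S\ge I$ and that the entries of $G_S$ are at most the corresponding entries of $G$.

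2.1. *The reflection map.* For a continuous input $x$ on $[u,\infty)$ and an initial state $z\ge0$, there is a unique *solution* $(Z,L)$ of
$$Z(t)=z+x(t)-x(u)+RL(t)\ge0,$$
with $L$ as in the Introduction and $L(u)=0$. We use the following facts; see [11], [14] and [27], Section 14.2. They apply to each $R_S$ as well.

(R1) $(Z,L)$ is a Lipschitz function of $(z,x-x(u))$ in the supremum norm, with a constant that does not depend on the time interval. In particular, the oscillation of $(Z,L)$ on an interval is at most $C$ times that of $x$, and $(Z,L)$ is absolutely continuous if $x$ is.

(R2) $L$ is the smallest nonnegative nondecreasing function for which $z+x-x(u)+RL\ge0$.

(R3) If $z\ge z^\circ$ and $x-x^\circ$ is nondecreasing, then $Z\ge Z^\circ$ and $L^\circ-L$ is nondecreasing.

Let $Z^{(u)}$ be the solution with input $A(s)-cs$ that starts empty at time $u$. By (R3) it increases as $u\downarrow-\infty$. The limit is $Z^\star$.

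2.2. *The rate functional.* Let $\mathscr R$ be the reproducing kernel Hilbert space of $A$, with norm $\|\cdot\|$, and let $\mathbb I(f):=\frac12\|f\|^2$. The same symbols are used for a scalar standard fBm. Write $|v|_\Gamma:=(v^\top\Gamma^{-1}v)^{1/2}$. The facts below are standard [8, 17, 26].

We have
$$\|\alpha f(\beta\,\cdot)\|=\alpha\beta^H\|f\|,\qquad |f(s)|\le C\|f\|\,|s|^H. \tag{1}$$
The level sets of $\mathbb I$ are compact for locally uniform convergence. The paths with $f'\in C_c^\infty$ are dense in $\mathscr R$. For $f'\in L^1\cap L^2$, the quantity $\|f\|^2$ is a constant multiple of $\int|\xi|^{2H-1}|\widehat{f'}(\xi)|_\Gamma^2\,d\xi$.

For $H=\frac12$, $\|f\|^2=\int|f'|_\Gamma^2$. For $H>\frac12$, $\mathscr R$ consists of the absolutely continuous $f$ with $f(0)=0$, $f'\in L^{1/(1-H)}(\mathbb R)$ and
$$\|f\|^2=k_H\iint_{\mathbb R^2}\frac{|f'(r)-f'(s)|_\Gamma^2}{|r-s|^{2H}}\,dr\,ds<\infty , \tag{2}$$
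where $k_H>0$ is a constant. In this case $f\mapsto f'$ is a compact map from $\mathscr R$ into $L^1[0,1]$.

The lower bound in the generalized Schilder theorem states that, for $f\in\mathscr R$ in an open set $\mathscr O$ of paths,
$$\liminf_{t\to\infty}t^{2H-2}\log\mathbb P(A(t\,\cdot)/t\in\mathscr O)\ge-\mathbb I(f). \tag{3}$$
Borell's isoperimetric inequality [5] implies that, for closed $\mathscr N$ with $\mathbb P(A\in\mathscr N)\ge\frac12$,
$$\mathbb P\big(A\notin\mathscr N+\{h:\mathbb I(h)\le a\}\big)\le e^{-a}. \tag{4}$$

2.3. *Busy routes.* The busy-period decay rate of the standard single queue is
$$\vartheta:=\inf\{\mathbb I(F): F\text{ scalar},\ F(s)\ge s\text{ for all }s\in[0,1]\}.$$
It was computed in [22]. For $H=\frac12$ it equals $\frac12$.

Write $i\to j$ if $G_{ji}>0$, that is, if $j=i$ or $j$ can be reached from $i$. This relation divides the stations into communicating *classes*. The network is *feedforward* if all classes are singletons, and has *feedback* otherwise.

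For $f\in\mathscr R$, let $(Z^f,L^f)$ be the solution with input $f(s)-cs$ that starts empty at time 0. A *busy route* of $f$ is a measurable map $\iota:[0,1]\to\{1,\dots,d\}$ such that
$$\iota(r)\to\iota(s)\ \text{ for } r\le s,\qquad\text{and}\qquad \sum_{i=1}^d\int_0^1 1_{\{\iota(s)=i\}}\,dL^f_i(s)=0 .$$
Thus a busy route moves downstream without ever being at a station that is idling. Define
$$\Theta:=\inf\{\mathbb I(f): f\in\mathscr R\text{ has a busy route}\}.$$

We call a route *simple* if it is a step function with finitely many steps. In a feedforward network every route is simple. If $f$ is absolutely continuous, it has a busy route if and only if there are classes $\mathcal C_1\to\dots\to\mathcal C_m$ and times $0=s_0<\dots<s_m=1$ such that
$$\min_{i\in\mathcal C_k}(L_i^f)'(s)=0\quad\text{for almost all } s\in(s_{k-1},s_k),\ k=1,\dots,m. \tag{5}$$

2.4. *Main results.* The first theorem identifies the decay rate.

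THEOREM 2.1. *Suppose that $H>\frac12$, or that the network is feedforward. Then $0<\Theta<\infty$ and*
$$\lim_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb D_j(t)=-\Theta,\qquad j=1,2,3 .$$

The second theorem evaluates it. The process $(GA)_i(s)-b_is$ is the net input of work that is eventually destined for station $i$. Its variance parameter is $\sigma_i^2:=(G\Gamma G^\top)_{ii}$. Write $\sigma=(\sigma_1,\dots,\sigma_d)^\top$.

THEOREM 2.2. *Suppose that $H>\frac12$, or that $H=\frac12$ and the network is feedforward. If* (a) $\Gamma G^\top\ge0$ *or* (b) $R\sigma\ge0$, *then*
$$\Theta=\vartheta\cdot\min_{1\le i\le d}\frac{b_i^2}{\sigma_i^2}.$$

Condition (a) holds, whatever the routing, when the inputs are independent or positively correlated. Condition (b) covers, for instance, a line of stations with independent arrival and service noises, in which the service variances do not decrease along the line. Example 6.1 shows that some condition is needed.

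The third theorem covers all remaining cases.

THEOREM 2.3. *Suppose that $H\le\frac12$ and that the network has feedback. Then, for all large $t$,*
$$e^{-Ct}\le\mathbb D_j(t)\le e^{-t/C},\qquad j=1,2,3 .$$

The upper bounds in Theorems 2.1 and 2.3 also hold when the network starts from an arbitrary fixed state.

**3. Auxiliary results.** We begin by describing how a difference in initial states moves through the network.

LEMMA 3.1. *Let $(Z,L)$ and $(Z^\circ,L^\circ)$ be solutions with the same input and initial states $z\ge z^\circ$. Put $V:=G(Z-Z^\circ)$. There are $\kappa,\rho\in(0,1)$, depending only on $P$, such that the following hold.*

(i) *$V$ is nonincreasing and $0\le Z-Z^\circ\le V$.*

(ii) *$V_j\ge\kappa V_i$ if $i\to j$. Also, $V_i$ is constant on every interval on which $L_i^\circ$ is constant.*

(iii) *If $Z_i(s)=0$, then $V_i(s)=\sum_jp_{ji}V_j(s)$.*

(iv) *Call an interval an $S$-round if it contains a zero of $Z_i$ for every $i\in S$. If $[r,r']$ contains $N$ nonoverlapping $S$-rounds, then*
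$$|V_S(r')|\le C\rho^N|V(r)|+C\max\{V_j(r):j\notin S,\ p_{ji}>0\text{ for some }i\in S\},$$
*with $\max\varnothing=0$.*

PROOF. We have $V=G(z-z^\circ)-(L^\circ-L)$. By (R3), the increments of $L^\circ-L$ lie between 0 and those of $L^\circ$. This gives (i) and the second part of (ii).

Next, $V=(Z-Z^\circ)+P^\top V$. Hence $V_j\ge p_{ij}V_i$, and iterating along a path gives the first part of (ii). The same identity gives (iii), because $Z_i=0$ forces $Z_i^\circ=0$.

By (i) and (iii), the value of $V_S$ at the end of a round is at most $P_S^\top$ times its value at the beginning, plus the vector $y$ with $y_i=\sum_{j\notin S}p_{ji}V_j(r)$. Hence $V_S(r')\le(P_S^\top)^NV_S(r)+G_Sy$, which proves (iv). $\square$

The next lemma shows that underloaded stations keep idling. We will use it both for rough inputs (with $\ell>0$) and for absolutely continuous ones (with $\ell=0$). Put $\gamma:=\sum_{i,j}G_{ij}$ and $K:=16\gamma$.

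LEMMA 3.2. *Let $(Z,L)$ be a solution on $[u,v]$ with input $x$. Let $S$ be a set of stations, and suppose that*
$$x_S(s)=-R_S\lambda s+e(s),\qquad\text{where }\lambda\ge\eta\mathbf 1,\ \eta>0 .$$
*Let $\ell\ge0$, and let $\mu$ be a finite measure with $|e(r')-e(r)|\le\mu([r-\ell,r'+\ell])$ for $u\le r\le r'\le v$. Then all $r\in[u,v]$ outside a set of Lebesgue measure at most*
$$K\big(\mu(\mathbb R)+|Z_S(u)|\big)/\eta \tag{6}$$
*satisfy*
$$L_i(r')-L_i(r)\ge\tfrac12\eta\,(r'-r-\ell)\qquad\text{for all }i\in S,\ r'\in[r,v].$$
*In particular, if $0<8\ell\le v-u$ and (6) is at most $(v-u)/4$, then $[u,v]$ contains at least $(v-u)/(8\ell)$ nonoverlapping $S$-rounds.*

PROOF. Put $\varepsilon:=\eta/(8\gamma)$. For $j\in S$, let $(\bar Z_j,\bar L_j)$ be the one-dimensional reflection of $e_j(s)-\varepsilon s$, started from $Z_j(u)$. The function
$$\tilde L(s):=(\lambda-\varepsilon G_S\mathbf 1)(s-u)+G_S\bar L(s)$$
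is nondecreasing, and $Z_S(u)+x_S-x_S(u)+R_S\tilde L=\bar Z\ge0$.

Now $Z_S$ is the solution for the matrix $R_S$ whose input is $x_S$ minus a nondecreasing function, the latter coming from the idleness outside $S$. So (R3) and (R2) give
$$G_SZ_S\le G_S\bar Z. \tag{7}$$

Let $\nu:=\mu+|Z_S(u)|\delta_u$. By the Hardy–Littlewood maximal inequality, all $r$ outside a set of measure $2\nu(\mathbb R)/\varepsilon$, which equals (6), have the following property: the $\nu$-mass of every closed interval containing $r$ is at most $\varepsilon$ times its length. For such $r$, the explicit formula for one-dimensional reflection gives $\bar Z_j(r)\le2\varepsilon\ell$. Also $|e(r')-e(r)|\le\varepsilon(r'-r+2\ell)$.

Multiplying the equation for $Z_S$ by $G_S$, we get
$$0\le G_SZ_S(r')\le G_SZ_S(r)-\lambda(r'-r)+G_S(e(r')-e(r))+L_S(r')-L_S(r).$$
Together with (7), this yields $L_i(r')-L_i(r)\ge(\eta-\gamma\varepsilon)(r'-r)-4\gamma\varepsilon\ell$, which proves the first claim.

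For the second claim, note that $[r,r+2\ell]$ is an $S$-round for every nonexceptional $r\le v-2\ell$. These $r$ form a set of measure at least $(v-u)/2$. They therefore meet at least $(v-u)/(4\ell)$ cells of a grid of mesh $2\ell$. Keep either the even or the odd cells. $\square$

Apply (7) with $S=\{1,\dots,d\}$, $\lambda=b$ and $e=A$, and let $u\to-\infty$. This bounds $|Z^\star(0)|$ by $C$ times a sum of stationary single-queue contents. By [23], Lemma A.2(i), and self-similarity,
$$\mathbb P(|Z^\star(0)|>y)\le C\exp(-y^{2-2H}/C). \tag{8}$$

LEMMA 3.3. *Under the assumptions of Theorem 2.1, $0<\Theta<\infty$.*

PROOF. If $f'\ge c$ on $[0,1]$, then $L^f=0$ there. Hence $\Theta<\infty$.

Now let $f$ have a busy route. Suppose $H>\frac12$, and apply Lemma 3.2 to all stations with $\lambda=b$, $\ell=0$ and $\mu=|f'|1_{[0,1]}\,ds$. By (5) almost every point is exceptional, so $\min_ib_i\le K\int_0^1|f'|\le C\|f\|$.

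In the feedforward case, some $L_i^f$ is constant on an interval of length $1/d$. On the other hand, $|L^f(s)-bs|\le C\|f\|$ on $[0,1]$, by (R1) and (1). Again $\|f\|$ is bounded away from 0. $\square$

With feedback, a busy route may switch stations infinitely often. By Lemma 3.1(ii), we only know that a fraction $\kappa$ of the initial difference survives each switch. We therefore need to show that finitely many switches suffice. This is delicate, because the set of switching times need not be negligible for the norm (2).

PROPOSITION 3.4. *Under the assumptions of Theorem 2.1,*
$$\Theta=\inf\{\mathbb I(f):f\in\mathscr R\text{ has a simple busy route}\}.$$

PROOF. Only the case $H>\frac12$ needs proof. Let $f$ satisfy (5) and put $g:=f'$. Write $[g]$ for the norm of the primitive of $g$. Fix $\varepsilon>0$, choose $g_0\in C_c^\infty$ with $[g-g_0]\le\varepsilon$, and put $h:=|g-g_0|$. By (2), $[h]\le C\varepsilon$.

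Let $h^*$ be the uncentered Hardy–Littlewood maximal function of $h$. It is lower semicontinuous, it belongs to $L^{1/(1-H)}$, and $h^*\ge h$ almost everywhere. As in [15], sublinearity gives
$$|h^*(\cdot+y)-h^*|\le(h(\cdot+y)-h)^* .$$
The maximal operator is bounded on $L^2$, so (2) yields $[h^*]\le C\varepsilon$.

Take a nonnegative $\psi\in C_c^\infty$ that equals 1 on $[-1,1]$, put $\Lambda:=\sup|g_0|+|c|$, and define
$$\tilde g:=g_0+\Big(2Kh^*+\varepsilon\psi+\Lambda\sum_{k=0}^m\psi\big((\cdot-s_k)/\tau\big)\Big)\mathbf 1 .$$
By (1), $[\psi(\cdot/\tau)]=\tau^{1-H}[\psi]$. So for small $\tau$ we have $[\tilde g-g]\le C\varepsilon$. It remains to show that the primitive $\tilde f$ of $\tilde g$ has a simple busy route. Let $(\tilde Z,\tilde L)$ be the corresponding solution. Since $\tilde g\ge g$, we have $\tilde Z\ge Z^f$.

We claim that for each $s\in(s_{k-1},s_k)$ some $i\in\mathcal C_k$ has $\tilde Z_i(s)>0$. Suppose not. Then $S:=\{i:\tilde Z_i(s)=0\}$ contains $\mathcal C_k$. Near $s$ the stations outside $S$ do not idle. Hence, for small $\delta$,
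$$0=G_S\tilde Z_S(s)\ge\int_{s-\delta}^sG_S(\tilde g(r)-c)_S\,dr .$$
Divide by $\delta$ and let $\delta\downarrow0$. Lower semicontinuity and $G_S\mathbf 1\ge\mathbf 1$ show that $h^*(s)<\infty$ and
$$\lambda:=-G_S(g_0(s)-c)_S\ge\eta\mathbf 1,\qquad\text{where }\eta:=2Kh^*(s)+\varepsilon .$$

Now apply Lemma 3.2, with $\ell=0$, to the original solution $(Z^f,L^f)$ on $[s,s+\delta]$. Here $Z^f_S(s)=0$ and $e'=(g-g_0(s))_S$. Moreover,
$$\int_s^{s+\delta}|e'|\le\delta\,(h^*(s)+o(1))\qquad\text{as }\delta\downarrow0 .$$
For small $\delta$ the exceptional set thus has measure at most $\delta/2$. So on a subset of $(s_{k-1},s_k)$ of positive measure, $(L_i^f)'\ge\eta/2$ for all $i\in\mathcal C_k$. This contradicts (5), and the claim follows.

Within distance $\tau$ of the $s_k$ we have $\tilde g\ge c$, so no station idles there. By the claim and compactness, the rest of $[s_{k-1},s_k]$ splits into finitely many intervals, on each of which one station of $\mathcal C_k$ has positive content. This gives a simple busy route. $\square$

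**4. Proof for integral distance.** In this section and the next, the assumptions of Theorem 2.1 are in force.

4.1. *Lower bound.* Let $f$ have a simple busy route. Let $\varphi$ be smooth and nondecreasing, equal to $-1$ on $(-\infty,-1]$ and to 0 on $[0,\infty)$. For $\varepsilon,\tau>0$ put
$$\tilde f:=f+\varepsilon\tau^H\varphi(\cdot/\tau)\mathbf 1 .$$
By (1), $\|\tilde f-f\|=C\varepsilon$ for every $\tau$. By (1) and the density of smooth paths, $f(-\tau)=o(\tau^H)$ as $\tau\downarrow0$. We can therefore fix $\tau$ so that all components of $\tilde f(0)-\tilde f(-\tau)-c\tau$ are positive.

Compare the two solutions with input $\tilde f(s)-cs$ that start empty at times $-\tau$ and $0$. All components of $V(0)$ are positive. The second solution is $(Z^f,L^f)$, because $\tilde f=f$ on $[0,\infty)$. Applying Lemma 3.1(ii) along the finitely many steps of the route gives $V(1)\ne0$.

By (R1), there are $\delta>0$ and an open set $\mathscr O\ni\tilde f$ of paths for which the two solutions differ at time 1 by more than $\delta$. Rescaling time and space by $t$, we obtain
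$$\mathbb D_2(t)\ge\mathbb E|Z^{(-\tau t)}(t)-Z^{(0)}(t)|\ge\delta t\,\mathbb P(A(t\,\cdot)/t\in\mathscr O).$$
Apply (3), let $\varepsilon\downarrow0$, and use Proposition 3.4. This gives
$$\liminf_{t\to\infty}t^{2H-2}\log\mathbb D_2(t)\ge-\Theta. \tag{9}$$

4.2. *Upper bound.* In the feedforward case put $\omega(t):=0$. Otherwise $H>\frac12$; we then fix $\zeta\in(2-2H,1)$ and put $\omega(t):=\exp(-t^\zeta)$.

PROPOSITION 4.1. *Let $0<a<\Theta$. For all large $t$ there is an event $\Omega_t$, with $\mathbb P(\Omega_t^c)\le\exp(-at^{2-2H})$, on which the following holds. Any two solutions on $[0,t]$ with input $A(s)-cs$ and initial states $z\ge z^\circ$, $|z|\le t^{1-H/2}$, satisfy*
$$|V(t)|\le\omega(t)|V(0)| .$$

PROOF. The proof has five steps.

(i) *Decomposition of the input.* Put $\ell:=\log t$. Let $o_k(n)$ be the oscillation of a path $n$ on $[k\ell,(k+1)\ell]$. By self-similarity and Markov's inequality, the closed set
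$$\mathscr N_t:=\Big\{n:\ n(0)=0,\ \sum_{0\le k\le t/\ell}o_k(n)\le C\ell^{H-1}t\Big\} \tag{10}$$
has probability at least $\frac12$ for a suitable $C$. Let $\Omega_t$ be the event that
$$A(s)=n_t(s)+tf_t(s/t)\quad\text{for some }n_t\in\mathscr N_t\text{ and }f_t\text{ with }\mathbb I(f_t)\le a .$$
By (1) and (4), $\mathbb P(\Omega_t^c)\le\exp(-at^{2-2H})$.

(ii) *Passing to a limit.* What remains is a deterministic statement. Suppose that it fails along a sequence $t\to\infty$, for certain $n_t$, $f_t$ and initial states. Passing to a subsequence, we may assume that $f_t\to f$ uniformly on $[0,1]$, with $\mathbb I(f)\le a$. If $H>\frac12$, we may also assume that $f_t'\to f'$ in $L^1[0,1]$. By (R1),
$$(Z(t\,\cdot)/t,\ L(t\,\cdot)/t)\to(Z^f,L^f)\quad\text{uniformly on }[0,1].$$
Since $a<\Theta$, the path $f$ has no busy route.

(iii) *Feedforward networks.* Here $V_i(t)>0$ for some $i$. If $Z_i$ has no zero in $[0,t]$, then $L_i$ is constant on $[0,t]$. Otherwise let $r$ be its last zero. Then $L_i$ is constant on $[r,t]$, and by Lemma 3.1(i), (iii) some $j$ with $p_{ji}>0$ has $V_j(r)>0$. Repeat the argument with $j$ on $[0,r]$.

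This produces a route with at most $d$ steps along which $L$ does not increase. Along a subsequence the stations are fixed and the rescaled switching times converge. The limit is a busy route of $f$, a contradiction.

(iv) *Rounds for $H>\frac12$.* For a class $\mathcal C$, let $E_{\mathcal C}$ be the set of Lebesgue points $s\in(0,1)$ of $f'$ at which $L^f$ is differentiable and $(L_i^f)'(s)>0$ for all $i\in\mathcal C$. Fix $s\in E_{\mathcal C}$, and put
$$S:=\{i:(L_i^f)'(s)>0\}\supseteq\mathcal C,\qquad\lambda:=(L_S^f)'(s),\qquad\eta:=\min_{i\in S}\lambda_i .$$
The nonnegative function $Z^f_S$ vanishes at $s$, and hence so does its derivative. Therefore $(f'(s)-c)_S=-R_S\lambda$.

Let $\delta>0$ be so small that $s+\delta\le1$ and $K\int_s^{s+\delta}|f'-f'(s)|\le\eta\delta/8$. Apply Lemma 3.2 to $(Z,L)$ on $J:=[ts,t(s+\delta)]$, with
$$\mu:=|f_t'(r/t)-f'(s)|\,1_J(r)\,dr+\sum_{0\le k\le t/\ell}o_k(n_t)\,\delta_{k\ell}.$$
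We have $\mu(\mathbb R)/t\to\int_s^{s+\delta}|f'-f'(s)|$ and $|Z_S(ts)|/t\to0$. So for large $t$ the interval $J$ contains at least $\delta t/(8\ell)$ nonoverlapping $\mathcal C$-rounds.

(v) *Induction over the classes.* Going downstream, define
$$\theta^-_{\mathcal C}:=\max\{\theta_{\mathcal C'}:\mathcal C'\to\mathcal C,\ \mathcal C'\ne\mathcal C\},\qquad\theta_{\mathcal C}:=\inf\big(E_{\mathcal C}\cap(\theta^-_{\mathcal C},1)\big),$$
with $\max\varnothing=0$ and $\inf\varnothing=1$. The interval $(\theta^-_{\mathcal C},\theta_{\mathcal C})$ contains no point of $E_{\mathcal C}$. If some $\theta_{\mathcal C}$ were equal to 1, tracing back the classes that attain the maxima would give a chain satisfying (5). Hence $\theta_{\mathcal C}<1$ for all $\mathcal C$.

We claim that for each $\mathcal C$ and each $s'\in(\theta_{\mathcal C},1]$ there is $\alpha>0$ such that, for large $t$ in our sequence,
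$$|V_{\mathcal C}(ts')|\le e^{-\alpha t/\ell}|V(0)| .$$
Choose $s\in E_{\mathcal C}$ with $\theta^-_{\mathcal C}<s<s'$, and $\delta$ as in (iv) with $s+\delta\le s'$. By induction, the claim holds at time $ts$ for all classes strictly upstream of $\mathcal C$. Lemma 3.1(iv), applied to the rounds found in (iv), then proves it for $\mathcal C$.

Taking $s'=1$ gives $|V(t)|\le\omega(t)|V(0)|$ for large $t$, a contradiction. $\square$

To compare with the stationary network, we write
$$Z^\star(t)-Z^{(0)}(t)=\sum_{k\ge0}\big(Z^{(-k-1)}(t)-Z^{(-k)}(t)\big).$$
The $k$th term has the law of $\Delta(t+k)$, where $\Delta:=Z^{(-1)}-Z^{(0)}$.

By (R1), $\xi:=|Z^{(-1)}(0)|$ has a Gaussian tail, so $\mathbb P(\xi>u^{1-H/2})\le C\exp(-u^{2-H}/C)$. By Lemma 3.1(i), $|\Delta(u)|\le C\xi$ for all $u\ge0$. On $\Omega_u\cap\{\xi\le u^{1-H/2}\}$ we have $|\Delta(u)|\le Cu\,\omega(u)$.

Sum over $u=t+k$, and put $\bar\omega(t):=C\sum_{k\ge0}(t+k)\,\omega(t+k)$. We obtain
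$$\mathbb E|Z^\star(t)-Z(t)|+\mathbb P\big(|Z^\star(t)-Z(t)|>\bar\omega(t)\big)\le\exp\big(-(a-o(1))t^{2-2H}\big). \tag{11}$$
If $Z$ starts from a fixed state $z$, there is one more term, $Z(t)-Z^{(0)}(t)$, to which Proposition 4.1 applies directly. So (11) remains valid. Letting $a\uparrow\Theta$ and recalling (9) proves Theorem 2.1 for $j=2$. $\square$

**5. Proof for Kolmogorov–Smirnov and total variation distances.** Clearly $\mathbb D_1\le\mathbb D_3$. Split the integrals defining $\mathbb D_2(t)$ at $y=t^{1/(1-H)}$ and use (8). For large $t$ this gives
$$\mathbb D_2(t)\le d\,t^{1/(1-H)}\,\mathbb D_1(t)+\exp(-t^2/C). \tag{12}$$
So (9) holds for $\mathbb D_1$ and $\mathbb D_3$ as well. It remains to bound $\mathbb D_3$ from above.

We use the Mandelbrot–Van Ness representation, in which $A(t)$ is a constant multiple of
$$\Gamma^{1/2}\int_{\mathbb R}\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,dW(s)$$
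for a two-sided Brownian motion $W$ with filtration $(\mathscr F_t)$. The following lemma holds for every $H$ and every routing matrix.

LEMMA 5.1. *Let $Z$ and $Z^\circ$ be solutions with input $A(s)-cs$ and $\mathscr F_0$-measurable initial states $z$ and $z^\circ$. For $\varepsilon\in(0,1]$, the total variation distance between the laws of $Z(1+\cdot)$ and $Z^\circ(1+\cdot)$ is at most*
$$\mathbb P(|z-z^\circ|>\varepsilon)+C\varepsilon^{1-H}.$$

PROOF. Put $m:=2/(1-H)$. Let $(\hat Z,\hat L)$ be the solution that starts from $z^\circ$ and has input $A(s)-cs+\int_0^su$. Here, on the event $\{|z-z^\circ|\le\varepsilon\}$,
$$u(s):=\frac{m\,D(s)}{1-s}\quad\text{for }0\le s<1,\qquad D:=Z-\hat Z,$$
and $u:=0$ in all other cases. By (R1) and Picard iteration, $\hat Z$ is well defined and adapted on $[0,1)$.

We first show that the paths meet. Work on $\{|z-z^\circ|\le\varepsilon\}$. The function $D$ is continuous and locally of bounded variation, with $dD=-u\,ds+R\,dk$, where $k:=L-\hat L$. The measure $dD_i$ does not charge $\{D_i=0\}$. So $d|D_i|=\chi_i\,dD_i$ for any measurable $\chi_i\in[-1,1]$ that equals $\operatorname{sign}D_i$ off that set.

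Where $D_i>0$ we have $dk_i\le0$, and where $D_i<0$ we have $dk_i\ge0$. We can therefore choose $\chi_i$ with $\chi_i\,dk_i=-|dk_i|$ everywhere. Since the row sums of $P$ are at most 1, it follows that $\chi^\top R\,dk\le0$. Hence $d|D|\le-m|D|\,ds/(1-s)$, and
$$|D(s)|\le\varepsilon(1-s)^m,\qquad|u(s)|\le m\varepsilon(1-s)^{m-1}.$$
In particular, $\hat Z$ extends to $[0,\infty)$ and coincides with $Z$ from time 1 on.

Next we show that
$$\mathbb E\Big\|\int_0^\cdot u\Big\|^2\le C\varepsilon^{2-2H}. \tag{13}$$
For $H\le\frac12$ this follows from $|u|\le m\varepsilon1_{[0,1]}$ and the Fourier expression for the norm.

For $H>\frac12$, let $\Xi$ be the $\frac12$-Hölder constant of $A$ on $[0,1]$; it has all moments. For $0\le r<s<1$, (R1) and the bound on $|D|$ give
$$|D(r)-D(s)|\le\min\{2\varepsilon(1-r)^m,\ C(1+\Xi)(s-r)^{1/2}\}\le C(1+\Xi)\,\varepsilon^{1-H}(1-r)^2(s-r)^{H/2}.$$
Consequently,
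$$|u(r)-u(s)|\le\frac{m|D(r)-D(s)|}{1-r}+\frac{m|D(s)|(s-r)}{(1-r)(1-s)}\le C(1+\Xi)\,\varepsilon^{1-H}(s-r)^{H/2}.$$
Insert this estimate and $|u|\le m\varepsilon1_{[0,1]}$ into (2). The integrals converge because $H<1$, and (13) follows.

Adding $\int_0^\cdot u$ to $A$ amounts to replacing $W$ by $\hat W:=W+\int_0^\cdot v$, where $\int|v(s)|_2^2\,ds=\|\int_0^\cdot u\|^2$. Up to a constant, $v$ is the left-sided fractional derivative of order $H-\frac12$ of $\Gamma^{-1/2}u$ (a fractional integral if $H<\frac12$). So $v$ is adapted and vanishes on $(-\infty,0)$.

By [20], Proposition 1, applied conditionally on $\mathscr F_0$, the relative entropy of the law of $\hat W$ with respect to that of $W$ is at most $\frac12\mathbb E\int|v|_2^2$. Now $\hat Z$ is the same function of $\hat W$ as $Z^\circ$ is of $W$. By (13) and Pinsker's inequality, their laws are within $C\varepsilon^{1-H}$ in total variation. This proves the lemma. $\square$

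In the feedforward case $\bar\omega=0$, so (11) bounds $\mathbb D_3(t)$ directly. Otherwise, apply Lemma 5.1 at time $t$ to $Z^\star$ and $Z$, with $\varepsilon=\bar\omega(t)$. Since $\zeta>2-2H$,
$$\mathbb D_3(t+1)\le\exp\big(-(a-o(1))t^{2-2H}\big)+C\bar\omega(t)^{1-H}\le\exp\big(-(a-o(1))t^{2-2H}\big).$$
Letting $a\uparrow\Theta$ completes the proof of Theorem 2.1. $\square$

**6. Evaluation of the decay rate.** We now prove Theorem 2.2. Put $\Sigma:=G\Gamma G^\top$ and $\beta:=\min_ib_i/\sigma_i$. The reduction to one dimension rests on the following property. For $H\ge\frac12$ and $f\in\mathscr R$, the scalar path $F(s):=\int_0^s|f'|_\Gamma$ satisfies
$$\mathbb I(F)\le\mathbb I(f). \tag{14}$$
For $H>\frac12$ this follows from (2) and the triangle inequality, and for $H=\frac12$ it is an equality.

PROOF OF THEOREM 2.2. We first show that $\Theta\le\vartheta\beta^2$. Let $F$ be scalar with $F(s)\ge\beta s$ on $[0,1]$. By the scalar version of (14), we may assume that $F$ is nondecreasing. Choose $i$ with $b_i=\beta\sigma_i$, and put
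$$v:=\Gamma G^\top e_i/\sigma_i,\qquad f:=vF .$$
Since $|v|_\Gamma=1$, we have $\mathbb I(f)=\mathbb I(F)$. Also $(Gv)_j=\Sigma_{ji}/\sigma_i\le\sigma_j$, with equality for $j=i$.

Put $y:=Gv$ in case (a) and $y:=\sigma$ in case (b). In both cases $Ry\ge0$, $Gv\le y\le\sigma$ and $y_i=\sigma_i$. Hence
$$\tilde L(s):=(y-Gv)F(s)+(b-\beta y)s$$
is nondecreasing and has $\tilde L_i=0$. On $[0,1]$ it satisfies
$$f(s)-cs+R\tilde L(s)=Ry\,(F(s)-\beta s)\ge0 .$$
By (R2), $L_i^f=0$ on $[0,1]$, so the constant route at $i$ is busy. Minimizing over $F$ gives $\Theta\le\vartheta\beta^2$.

For the converse we construct a homogeneous Lyapunov function that the reflection does not affect; functions of this type go back to [9]. Define
$$U(z):=\max_{a\in\mathscr A}a^\top Gz,\qquad\mathscr A:=\begin{cases}\{a\ge0:a^\top\Sigma a=1\}&\text{in case (a),}\\ \{e_j/\sigma_j:1\le j\le d\}&\text{in case (b).}\end{cases}$$
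For $a\in\mathscr A$ and $g\in\mathbb R^d$, the Cauchy–Schwarz inequality and $\Sigma_{jk}\le\sigma_j\sigma_k$ give
$$a^\top Gg\le|g|_\Gamma,\qquad a^\top b\ge\beta\,a^\top\sigma\ge\beta. \tag{15}$$

We claim that for $z\ge0$, $z\ne0$, there is a maximizer $a$ such that $a_j=0$ whenever $z_j=0$. Note that $U(z)>0$.

In case (a), let $M:=\Gamma G^\top\ge0$. From $\Gamma=M(I-P)$ we get $M_{jj}\ge\Gamma_{jj}>0$. Suppose that a maximizer has $a_j>0$ while $z_j=0$. Put $w:=G^\top a$, so that $a=(I-P)w$, and replace $w$ by $w-\varepsilon e_j$. For small $\varepsilon>0$ the new vector $a-\varepsilon e_j+\varepsilon Pe_j$ is nonnegative. The value $a^\top Gz=w^\top z$ does not change. But $a^\top\Sigma a=w^\top\Gamma w$ strictly decreases, because $(\Gamma w)_j=(Ma)_j\ge M_{jj}a_j>0$. Renormalizing gives a larger value, a contradiction.

In case (b), put $q:=Gz$, and let $J$ be the set of indices that maximize $q_j/\sigma_j$. If $j\in J$ and $z_j=0$, then
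$$U(z)\sigma_j=q_j=\sum_kp_{kj}q_k\le U(z)\sum_kp_{kj}\sigma_k\le U(z)\sigma_j .$$
So every $k$ with $p_{kj}>0$ belongs to $J$. If $z_J=0$, it follows that $q_J=P_J^\top q_J$. This forces $q_J=0$, which is impossible. Hence $z_j>0$ for some $j\in J$, and the claim holds.

Now let $f$ have a busy route, and put $Y(s):=U(Z^f(s))$. This function is nonnegative and absolutely continuous. Consider $s\in(0,1)$ at which $f$, $L^f$ and $Y$ are differentiable and $\min_j(L_j^f)'(s)=0$. By (5), almost every $s$ is of this kind.

If $Z^f(s)\ne0$, take the maximizer $a$ of the claim, so that $a^\top(L^f)'(s)=0$. We have $Y\ge a^\top GZ^f$, with equality at $s$. By (15),
$$Y'(s)=a^\top\big(Gf'(s)-b+(L^f)'(s)\big)\le|f'(s)|_\Gamma-\beta .$$

If $Z^f(s)=0$, then $Y'(s)=0$ and $Gf'(s)-b+(L^f)'(s)=0$. Hence $(Gf'(s))_j=b_j$ for some $j$, which gives $|f'(s)|_\Gamma\ge b_j/\sigma_j\ge\beta$. So again $Y'(s)\le|f'(s)|_\Gamma-\beta$.

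Integrating, we find that $F(s):=\int_0^s|f'|_\Gamma\ge\beta s$ on $[0,1]$. By (14), $\mathbb I(f)\ge\mathbb I(F)\ge\vartheta\beta^2$. $\square$

For general $\Gamma$, the network can be arbitrarily much slower than the bottleneck formula predicts.

EXAMPLE 6.1. Take two stations in series, so $p_{12}=1$ and $p_{21}=0$. For $N>1$ let $GA=(NB_1,B_2)$ and $b=(N,1)$. This describes a fast but erratic first server. Here $\beta=1$ for every $N$.

Let $\psi\in C_c^\infty$ be nonnegative, equal to 1 on $[0,1]$, and nonincreasing on $[0,\infty)$. Define $f$ by $Gf=(NF,0)$, where $F'(s)=2\psi(Ns)$. By (1), $\mathbb I(f)=CN^{2H-2}$, with $C$ independent of $N$.

Since $F$ is concave on $[0,\infty)$, we have $Z_1^f(s)=N(F(s)-s)^+$. So station 1 has a single busy period, and $Z_1^f(1/N)=1$. The total content $Z_1^f+Z_2^f$ decreases at rate at most 1, and is therefore positive on $[1/N,1]$. The route that stays at station 1 until it empties, and then moves to station 2, is busy. Hence $\Theta\le CN^{2H-2}$, which tends to 0 as $N\to\infty$.

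**7. Analogous results for short-range dependent input.** In this section $H\le\frac12$ and the network has feedback.

PROOF OF THEOREM 2.3. We start with the upper bound. Increments of a standard scalar fBm over nonoverlapping intervals $I_k$ now have nonpositive correlations. Separating the two signs, we see that any signed sum of these increments has variance at most $2\sum_k|I_k|^{2H}$.

Take $\ell$ to be a constant. By the reproducing property, every $h\in\mathscr R$ satisfies, for $t\ge\ell$,
$$\sum_{0\le k\le t/\ell}o_k(h)\le C\ell^{H-1/2}t^{1/2}\|h\| .$$
Apply (4) to the set (10), at level $at$. Outside an event of probability $e^{-at}$,
$$\sum_{0\le k\le t/\ell}o_k(A)\le C\big(\ell^{H-1}+a^{1/2}\ell^{H-1/2}\big)t .$$

Use Lemma 3.2 on $[0,t]$ for all stations, with $\lambda=b$, $e=A$ and $\mu=\sum_ko_k(A)\delta_{k\ell}$. Choose $\ell$ large and then $a$ small. For large $t$ and $|z|\le t^{1-H/2}$, we obtain $t/(8\ell)$ rounds. By Lemma 3.1(iv), the conclusion of Proposition 4.1 holds with $\omega(t)=e^{-t/C}$ and $\mathbb P(\Omega_t^c)\le e^{-at}$.

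The summation leading to (11) now gives the bound $e^{-t/C}$ for its left-hand side. Lemma 5.1 transfers this bound to $\mathbb D_3$, and hence to $\mathbb D_1$.

For the lower bound, let $i\ne j$ belong to the same class, and let $M$ be a large constant. We construct a piecewise linear solution $(\tilde Z,\tilde L)$ in which $i$ and $j$ take turns at being busy.

- On $[0,1]$, put $\tilde Z(s)=Ms(e_i+e_j)$ and $\tilde L=0$.
- On $[1,\infty)$, $\tilde Z$ is 2-periodic. We let $\tilde Z_i=M$ on $[1,2],[3,4],\dots$ and $\tilde Z_j=M$ on $[2,3],[4,5],\dots$. Each of these two components vanishes on the middle third of its remaining unit intervals. All other components are zero.
- On $[1,\infty)$, each $\tilde L_k$ has a 2-periodic derivative, increases by $2b_k$ per period, and increases only where $\tilde Z_k=0$.

The corresponding input is $\tilde x:=\tilde Z-R\tilde L$. Extend it by $\tilde x(s):=Ms\mathbf 1$ on $[-1,0]$. Since $Rb=c$, the function $h(s):=\tilde x(s)+cs$ is bounded and Lipschitz on $[-1,\infty)$. Cut it off linearly outside $[-1,t]$. Because $|\xi|^{2H+1}\le1+\xi^2$, the Fourier expression for the norm gives $\|h\|^2\le C_Mt$.

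The Cameron–Martin formula and symmetry give the first inequality below. The second follows from the small ball estimate $\mathbb P(\sup_{[0,1]}|B_1|\le\varepsilon)\ge\exp(-C\varepsilon^{-1/H})$ of [24]:
$$\mathbb P\Big(\sup_{[-1,t]}|A-h|\le1\Big)\ge e^{-\|h\|^2/2}\,\mathbb P\Big(\sup_{[-1,t]}|A|\le1\Big)\ge e^{-C_Mt}.$$

On this event, compare $Z^{(-1)}$ with $Z^{(0)}$. By (R1), $Z^{(0)}$ and its idleness process stay within a constant $C$ of $(\tilde Z,\tilde L)$ on $[0,t]$, and this $C$ does not depend on $M$ or $t$. Also $V_i(0)\ge M-C$. Fix $M$ large. Then $V_i(1)\ge1$, and $Z_i^{(0)}$ and $Z_j^{(0)}$ are positive on alternate unit intervals of $[1,t]$.

Lemma 3.1(ii) gives $|V(t)|\ge\kappa^t$. Hence $\mathbb D_2(t)\ge e^{-Ct}$. By (12), the same holds for $\mathbb D_1$ and $\mathbb D_3$. $\square$

**8. Discussion and concluding remarks.**

*Relation with busy-period asymptotics.* Under the conditions of Theorem 2.2, the network relaxes at the busy-period rate of the slowest of the $d$ single queues with net inputs $(GA)_i(s)-b_is$. The principle of [23] thus extends to long-range dependent networks with any amount of feedback. The reason is visible in Proposition 4.1. Circulating through the network erases the initial state at a nearly exponential rate, and this is negligible on the scale $t^{2-2H}$.

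For $H<\frac12$ the order of the two scales is reversed. If station $i$ of the stationary network does not idle during $[0,t]$, then $(GZ^\star(0))_i+(GA(t))_i\ge b_it$. By (8), this has probability at most $C\exp(-t^{2-2H}/C)$. With feedback, Theorem 2.3 shows that convergence is much slower than this. It is held up by many short busy periods, and not by a single long one.

*Use of convergence estimates in simulation.* Under the conditions of Theorem 2.2, the warm-up time needed to bring any of the three distances below $\varepsilon$ is asymptotic to
$$\Big(\frac1\vartheta\,\max_i\frac{\sigma_i^2}{b_i^2}\,\log\frac1\varepsilon\Big)^{1/(2-2H)}\qquad\text{as }\varepsilon\downarrow0 .$$
Apart from $\vartheta$, this requires only the inversion of $R$. For independent inputs, $\sigma_i^2=\sum_jG_{ij}^2\Gamma_{jj}$. The decisive station need not be the one with the least spare capacity.

*Open questions.* Our asymptotics are logarithmic, and the lower bounds concern the empty initial state. For $H\le\frac12$ with feedback we have found the order of $\log\mathbb D_j(t)$, but not the constant. It would also be of interest to characterize the networks for which the bottleneck formula holds.

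## REFERENCES

[1] Banerjee, S. and Budhiraja, A. (2020). Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions. *Ann. Appl. Probab.* **30** 2005–2029.

[2] Blanc, J. P. C. (1985). The relaxation time of two queueing systems in series. *Stochastic Models* **1** 1–16.

[3] Blanc, J. P. C. and van Doorn, E. A. (1986). Relaxation times for queueing systems. In *Mathematics and Computer Science*. North-Holland, Amsterdam.

[4] Blanchet, J. and Chen, X. (2020). Rates of convergence to stationarity for reflected Brownian motion. *Math. Oper. Res.* **45** 660–681.

[5] Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* **30** 207–216.

[6] Budhiraja, A. and Lee, C. (2007). Long time asymptotics for constrained diffusions in polyhedral domains. *Stochastic Process. Appl.* **117** 1014–1036.

[7] Delgado, R. (2007). A reflected fBm limit for fluid models with ON/OFF sources under heavy traffic. *Stochastic Process. Appl.* **117** 188–201.

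[8] Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012).'s guide to the fractional Sobolev spaces. *Bull. Sci. Math.* **136** 521–573.

[9] Dupuis, P. and Williams, R. J. (1994). Lyapunov functions for semimartingale reflecting Brownian motions. *Ann. Probab.* **22** 680–702.

[10] Hairer, M. (2005). Ergodicity of stochastic differential equations driven by fractional Brownian motion. *Ann. Probab.* **33** 703–758.

[11] Harrison, J. M. and Reiman, M. I. (1981). Reflected Brownian motion on an orthant. *Ann. Probab.* **9** 302–308.

[12] Ignatiouk-Robert, I. and Tibi, D. (2012). Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks. Preprint.

[13] Kella, O. and Ramasubramanian, S. (2012). Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on the nonnegative orthant. *Math. Oper. Res.* **37** 301–312.

[14] Kella, O. and Whitt, W. (1996). Stability and structural properties of stochastic storage networks. *J. Appl. Probab.* **33** 1169–1180.

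[15] Kinnunen, J. (1997). The Hardy–Littlewood maximal function of a Sobolev function. *Israel J. Math.* **100** 117–124.

[16] Konstantopoulos, T. and Lin, S.-J. (1996). Fractional Brownian approximations of queueing networks. In *Stochastic Networks. Lecture Notes in Statistics* **117**. Springer, New York.

[17] Ledoux, M. (1996). Isoperimetry and Gaussian analysis. In *Lecture Notes in Math.* **1648** 165–294. Springer, Berlin.

[18] Lee, C. (2011). A geometric drift inequality for a reflected fractional Brownian motion process on the positive orthant. *J. Appl. Probab.* **48** 820–831.

[19] Lee, C. and Weerasinghe, A. (2011). Stationarity and control of a tandem fluid network with fractional Brownian motion input. *Adv. in Appl. Probab.* **43** 847–874.

[20] Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 885–899.

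[21] Majewski, K. (2003). Large deviations for multi-dimensional reflected fractional Brownian motion. *Stoch. Stoch. Rep.* **75** 233–257.

[22] Mandjes, M., Mannersalo, P., Norros, I. and van Uitert, M. (2006). Large deviations of infinite intersections of events in Gaussian processes. *Stochastic Process. Appl.* **116** 1269–1293.

[23] Mandjes, M., Norros, I. and Glynn, P. (2009). On convergence to stationarity of fractional Brownian storage. *Ann. Appl. Probab.* **19** 1385–1403.

[24] Monrad, D. and Rootzén, H. (1995). Small values of Gaussian processes and functional laws of the iterated logarithm. *Probab. Theory Related Fields* **101** 173–192.

[25] Norros, I. (1999). Busy periods of fractional Brownian storage: A large deviations approach. *Adv. Perform. Anal.* **2** 1–19.

[26] Samko, S. G., Kilbas, A. A. and Marichev, O. I. (1993). *Fractional Integrals and Derivatives*. Gordon and Breach, Yverdon.

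[27] Whitt, W. (2002). *Stochastic-Process Limits*. Springer, New York.
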